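\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title{On weakly generic types and minimal flows in $\NIP$ theories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\WG}{\mathrm{WG}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\dfg}{\mathrm{dfg}}
\newcommand{\fsg}{\mathrm{fsg}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\sq}{\subseteq}

\begin{document}

\maketitle

\begin{abstract}
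Let $G$ be an extension of an $\fsg$ group by a $\dfg$ group $H$, definable over $\Q$ or over an $o$-minimal expansion of a real closed field. Yao and Zhang proved that the weakly generic types on $G$ are almost periodic when $G=H$ or $H$ is stationary, and compared the stationarity of $G$ with that of $H$. We give a short proof, based on one lemma about Morley sequences of a definable type. It needs no structure theory, measures or distality, and it works in every $\NIP$ theory once $G\to G/H$ has a definable section. The case $G=H$ is then a conjecture of Pillay and Yao. We also show that the comparison of stationarity needs a proviso over some unsaturated models, and we determine that proviso exactly.
\end{abstract}

\section{Introduction}

A group $G$ definable over a model $M$ gives rise to a flow, the action of $G(M)$ on the type space $S_G(M)$. In a stable theory this flow has one minimal subflow, formed by the generic types. For unstable theories, where there may be no generic type, Newelski \cite{New} studied two replacements: the \emph{almost periodic} types, which are the points of minimal subflows, and the \emph{weakly generic} types, which are their limits. He asked whether the two classes can differ in an $o$-minimal or $\NIP$ theory. Chernikov and Simon \cite{CS} raised the question for definably amenable $\NIP$ groups.

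Pillay and Yao \cite{PY} showed that the classes differ for $S^1\times(\mathbb R,+)^2$. Their positive results concern definable exact sequences
\begin{equation}\label{seq}
1\rightarrow H\rightarrow G\xrightarrow{\ \pi\ } C\rightarrow 1
\end{equation}
in which $H$ has definable $f$-generics ($\dfg$) and $C$ has finitely satisfiable generics ($\fsg$). Every definably amenable group admits such a sequence, both in $o$-minimal expansions of real closed fields \cite{CP} and in $p$-adically closed fields \cite{PYZ}. In the $o$-minimal case they proved that the two classes of global types agree if $G=H$ or $\dim H\leq 1$. They conjectured that the classes agree for every $\dfg$ group in an $\NIP$ theory (after Lemma 1.15 of \cite{PY}), and later proved this for groups over $\Q$ \cite{PY-dfg}, using \cite{Yao}.

Yao and Zhang \cite{YZ} replaced the bound on $\dim H$ by a condition on extensions of types. Say that a definable group is \emph{stationary over} a small model $N$ if each of its weakly generic types over $N$ has only one global weakly generic extension. As in \cite{YZ}, it is \emph{stationary} if this holds over all small models. We prove their main theorem \cite[Theorem 1.1]{YZ} in the following form.

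\begin{theorem}\label{main}
Let $M$ be a model of an $\NIP$ theory. Let (\ref{seq}) be an $M$-definable exact sequence such that $H$ has $\dfg$, $C$ has $\fsg$, and $\pi$ has an $M$-definable section.
\begin{enumerate}
\item $H$ is stationary iff $H$ has boundedly many global weakly generic types, iff $G$ has boundedly many. Moreover, $G$ is stationary over a small model $N$ iff $H$ is stationary and $C$ is stationary over $N$.
\item (Global case) If $G=H$ or $H$ is stationary, then all global weakly generic types on $G$ are almost periodic.
\item (Local case) If $G=H$ or $H$ is stationary, then all weakly generic types in $S_G(M^\ext)$, and in $S_G(M)$, are almost periodic.
\end{enumerate}
\end{theorem}

Here $M^\ext$ is the expansion of $M$ by all externally definable sets. The section need not be a homomorphism. In \cite{YZ} the model $M$ is $\Q$ or an $o$-minimal expansion of a real closed field, and there definable Skolem functions provide a section \cite{vdD-Sk,vdD-book}. When $G=H$ a section exists trivially, so part (2) includes the conjecture of Pillay and Yao. We know of no earlier proof of it for arbitrary $\NIP$ theories.

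In \cite{YZ} part (1) is stated as the equivalence of the stationarity of $H$ and of $G$, because $\fsg$ groups are taken there to be stationary \cite[Fact 1.14]{YZ}. The group $C$ is indeed stationary over every sufficiently saturated model. If $M$ is $\Q$ or an $o$-minimal expansion of $\mathbb R$, it is stationary over every $N\succeq M$ (Remark \ref{rmk-stat}). Over all these models we recover the equivalence as stated. Over the real algebraic numbers the equivalence is false, even for trivial $H$ (Section \ref{sec-example}), so the condition on $C$ cannot be omitted.

The proof in \cite{YZ} draws on the structure of $p$-adic $\dfg$ groups \cite{PY-dfg}, the analysis of trigonalizable groups \cite{Yao}, the theory of $f$-generic types and invariant measures \cite{CS}, orthogonality in distal theories, and Simon's theorem on restrictions of minimal flows \cite{Sim-VC}. Its central step is an explicit computation of orbit closures. We use none of these. Besides basic facts on weakly generic sets, heirs, and $\fsg$ and $\dfg$ groups, all stated below, the proof needs only Shelah's theorem on $M^\ext$, and that only in the local case.

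The idea is the following. By $\NIP$, a given formula misses some pattern of truth values along a Morley sequence of a $\dfg$ type. By definability, the pattern is still missed after the terms are moved independently by elements of a suitable subgroup of finite index in $H$. This is Lemma \ref{key}, and we apply it twice. First, it shows that each instance of the formula is invariant under that subgroup modulo every weakly generic type, which gives almost periodicity. Second, it shows that a weakly generic element of $G$ remains weakly generic in its coset of $H$, which reduces the types on $G$ to pairs of types on $C$ and $H$.

Several ingredients come from earlier work. Lemma \ref{key} refines the standard argument that an invariant type in an $\NIP$ theory is determined by its Morley sequence \cite[Chapter 2]{Sim-Book}. Finite-index local stabilizers were used for \emph{definable} weakly generic types in \cite[Lemma 1.15]{PY}. The product types $f(q)*p$ of Section 2 come from \cite{PY,YZ}; over $M^\ext$ their almost periodicity is \cite[Lemma 3.9]{YZ}. The use of heirs to obtain definability, and the transfer of stationarity to $M^\ext$, follow \cite[Lemmas 2.7 and 3.3]{YZ}.

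\subsection{Notation and conventions}

Throughout, $T$ is a complete $\NIP$ theory in a language $L$, and $\M$ is a saturated monster model. ``Small'' and ``bounded'' mean of cardinality less than $|\M|$, and $N,N'$ denote small elementary submodels. Definable sets are identified with their $\M$-points. None of our notions depends on the choice of monster model. So a result about types over all small models applies to global types, on regarding $\M$ as a small submodel of a larger monster model $\bar\M$.

We fix the sequence (\ref{seq}) and a definable section $f:C\to G$, and add their finitely many parameters to $L$. Thus every model contains these parameters. Put $\eta(x)=f(\pi(x))^{-1}x\in H$, so that
\[
x=f(\pi(x))\,\eta(x)\qquad\text{for all }x\in G.
\]

We use the following facts about heirs \cite[Chapter 11]{Poizat}. The type $\tp(a/NB)$ is an heir of $\tp(a/N)$ iff $\tp(B/Na)$ is finitely satisfiable in $N$. Every heir extends to a global heir. A type over $N$ is definable iff it has just one global heir, which is then its unique $N$-definable global extension.

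The rest of this section collects background. Section 2 proves parts (1) and (2) of Theorem \ref{main}, Section 3 proves part (3), and Section 4 contains the example.

\subsection{Definable topological dynamics}

Let $X$ be a $\emptyset$-definable group. A definable set $D\sq X$ is \emph{generic} if $X=FD$ for some finite $F\sq X$. It is \emph{weakly generic} if $D\cup E$ is generic for some non-generic definable $E\sq X$. A type on $X$ is (weakly) generic if all its members are. We write $\WG_X(N)$ for the set of weakly generic types in $S_X(N)$. A type in $S_X(N)$ is \emph{almost periodic} if it lies in a minimal subflow, that is, a minimal nonempty closed $X(N)$-invariant set.

\begin{fact}[\cite{New}; see also Sections 1.1 and 1.2 of \cite{PY}]\label{wg}
\leavevmode
\begin{enumerate}
\item A definable set $D\sq X$ is weakly generic iff there is a finite $F\sq X$ such that for every finite, equivalently every small, $A\sq X$ there is $b\in X$ with $Ab\sq FD$.
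\item The definable sets which are not weakly generic form a proper ideal. So every weakly generic type, over any set, has a global weakly generic extension.
\item Almost periodic types are weakly generic.
\end{enumerate}
\end{fact}

The condition in (1) says only that $X\setminus FD$ is not generic. It shows that weak genericity of a set does not depend on the language, and that $\pi$ maps weakly generic types on $G$ to weakly generic types on $C$.

We will recognize almost periodic types by the usual criterion of syndetic return sets.

\begin{lemma}\label{return}
Let $p,r\in S_X(N)$. Suppose that for every $D\in r$, finitely many left translates of $R_D=\{g\in X(N):D\in gp\}$ cover $X(N)$. Then $r$ is almost periodic.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be a minimal subflow of the orbit closure of $p$. Given $D\in r$, write $X(N)=FR_D$ with $F$ finite. Every type in the orbit of $p$ contains $FD$, and hence so does every type in $\mathcal I$. Since $\mathcal I$ is invariant, some type in $\mathcal I$ contains $D$. Since $\mathcal I$ is closed, $r\in\mathcal I$.
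\end{proof}

\subsection{$\NIP$, $\fsg$ and $\dfg$ groups, and the connected component}

A definable group has $\fsg$ (respectively $\dfg$) if it carries a global type whose left translates are all finitely satisfiable in (respectively definable over) one small model.

\begin{fact}[Section 4 of \cite{HPP}]\label{fsg}
In the $\fsg$ group $C$ the non-generic definable sets form an ideal, so weakly generic sets are generic. Right translates of generic sets are generic, and every generic set meets $C(N)$ for every model $N$.
\end{fact}

So a global generic type on $C$ is finitely satisfiable in every model, and hence invariant over every model. Also, for a generic set $Y\sq C$ with arbitrary parameters and for any $N$,
\begin{equation}\label{cover}
C=FY\quad\text{for some finite }F\sq C(N).
\end{equation}
Indeed, each $Yc^{-1}$ meets $C(N)$, so $C=C(N)Y$, and compactness applies.

\begin{rmk}\label{rmk-stat}
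\upshape
A group is stationary over $N$ iff restriction to $N$ is injective on its global weakly generic types. This property passes to larger models. It holds over some small model iff there are boundedly many such types: given boundedly many, take a model containing parameters that separate each pair.

The group $C$ is stationary over any $|T|^+$-saturated $N$, because its global generic types are invariant over a submodel of $N$ of size at most $|T|$. It is also stationary over any model over which all types are definable, because coheirs are then unique. This covers $\Q$ \cite{Delon} and $o$-minimal expansions of $\mathbb R$ \cite{MS}.
\end{rmk}

Fix a global type $p_0$ on $H$ and a small model $M_*$ witnessing $\dfg$. Let $H^0$ be the intersection of all definable subgroups of finite index in $H$.

\begin{fact}[Proof of Lemma 1.15 in \cite{PY}]\label{dfg}
The stabilizer of $p_0$ is $H^0$, and it has bounded index in $H$.
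\end{fact}

Briefly, the orbit of $p_0$ is bounded, and by definability its stabilizer is an intersection of definable subgroups, which must then have finite index. Conversely, $p_0$ chooses a coset of each definable normal subgroup of finite index, so its stabilizer lies in that subgroup.

Let $\K$ be the family of $\emptyset$-definable subgroups of finite index in $H$ which are normal in $G$. It is closed under finite intersections, and $\bigcap\K=H^0$. To see the latter, let $\psi(\M,d)$ be a subgroup of index $m$ in $H$, and intersect all $G$-conjugates of all subgroups of index $m$ of the form $\psi(\M,d')$. The result is $\emptyset$-definable and normal in $G$, and it has finite index because it contains $H^0$.

Replacing $p_0$ by a translate, we assume that it concentrates on $H^0$. A \emph{Morley sequence over} a small set $A\supseteq M_*$ will mean a sequence $(a_i)_{i<\omega}$ with $a_i\models p_0|Aa_{<i}$. Its terms lie in $H^0$. Its increasing $n$-tuples realize $p_0^{(n)}|A$, where the Morley power $p_0^{(n)}$ is a global type definable over $M_*$. Since $H^0$ fixes $p_0$, the type $p_0^{(n)}$ is fixed by $(H^0)^n$ acting coordinatewise.

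\section{Stationary $\dfg$ groups and the global case}

We begin with the lemma on which the proof rests.

\begin{lemma}\label{key}
For each $L$-formula $\phi(x,y)$, with $x$ ranging over $G$, there is $H_\phi\in\K$ with the following property. Let $(a_i)_{i<\omega}$ be a Morley sequence over $N\supseteq M_*$, and let $t\in G(N)$ and $k\in H_\phi(N)$. Then for any $b\in G$ and $d\in\M$,
\[
\models\phi(ta_ib,d)\leftrightarrow\phi(kta_ib,d)\qquad\text{for all but finitely many }i.
\]
\end{lemma}
\begin{proof}
By $\NIP$ there is $n$ such that no $n$-tuple is shattered by the sets $\{x\in G:\phi(uxv,y)\}$, where $u,v\in G$ and $y$ vary. So for some $s\sq\{1,\dots,n\}$ the complete type $p_0^{(n)}$ contains
\[
\theta(x_1,\dots,x_n):=\neg\exists u,v,y\ \Big(\bigwedge_{j\in s}\phi(ux_jv,y)\wedge\bigwedge_{j\notin s}\neg\phi(ux_jv,y)\Big).
\]
The set
\[
\{(k_1,\dots,k_n)\in H^n:\ \theta(k_1x_1,\dots,k_nx_n)\in p_0^{(n)}\}
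\]
is definable and contains $(H^0)^n$. By compactness it contains $(H_\phi)^n$ for some $H_\phi\in\K$.

Suppose the equivalence fails at $i_1<\dots<i_n$. Write $kt=tk'$, with $k'\in H_\phi(N)$ by normality. For each $j$ we can choose $k_j\in\{1,k'\}$ so that $\phi(tk_ja_{i_j}b,d)$ holds iff $j\in s$. Then $\theta(k_1a_{i_1},\dots,k_na_{i_n})$ is false. As $(a_{i_1},\dots,a_{i_n})$ realizes $p_0^{(n)}|N$, this contradicts the choice of $H_\phi$.
\end{proof}

For any model $N$, let
\[
\Sigma_N(x)=\{\phi(x,d)\leftrightarrow\phi(kx,d):\ \phi\in L,\ d\in N,\ k\in H_\phi(N)\}.
\]

\begin{lemma}\label{sigma}
Let $X$ be $G$ or $H$. Then every type in $\WG_X(N)$ contains $\Sigma_N$.
\end{lemma}
\begin{proof}
Suppose a formula of $\Sigma_N$ fails on a weakly generic set $D\sq X$. Take $F$ as in Fact \ref{wg}(1), and a Morley sequence $(a_i)$ over a model containing $N\cup M_*\cup F$. There is $b\in X$ with $a_ib\in FD$ for all $i$. So for some $t\in F^{-1}$ we have $ta_ib\in D$ for infinitely many $i$, contrary to Lemma \ref{key}.
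\end{proof}

This already settles the case $G=H$.

\begin{prop}\label{dfg-AP}
A type $p\in S_H(N)$ is weakly generic iff it contains $\Sigma_N$, iff it is almost periodic. In that case every global heir of $p$ is weakly generic.
\end{prop}
\begin{proof}
If $p\supseteq\Sigma_N$ and $\phi(x,d)\in p$, then $\{g\in H(N):\phi(x,d)\in gp\}$ contains the finite-index subgroup $H_\phi(N)$. So $p$ is almost periodic by Lemma \ref{return}. Fact \ref{wg}(3) and Lemma \ref{sigma} give the other two implications.

Each $H_\phi$ is $\emptyset$-definable. So if an heir of $p$ over $N'\succ N$ contains the negation of a formula of $\Sigma_{N'}$, then $p$ contains the negation of a formula of $\Sigma_N$. This proves the last assertion.
\end{proof}

\begin{coro}\label{stationary}
If $H$ is stationary over some small model, then every global weakly generic type on $H$ is definable over every model. In particular $H$ is stationary.
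\end{coro}
\begin{proof}
Let $H$ be stationary over $N$, and let $p$ be a global weakly generic type on $H$. All global heirs of $p|N$ are weakly generic, so they all equal $p$. Hence $p$ is definable over $N$. The same holds for each $\Aut(\M)$-conjugate of $p$. So each definable set $\{d:\phi(x,d)\in p\}$ has boundedly many conjugates, hence finitely many, and is therefore definable over every model. Thus $p$ is the unique global heir of its restriction to any model.
\end{proof}

We turn to $G$. For a global generic type $q$ on $C$ and $p\in S_H(N)$, put
\[
f(q)*p=\tp(f(c)h/N),\qquad\text{where }h\models p\text{ and }c\models q|Nh.
\]
This is well defined because $q$ is $N$-invariant. Its images under $\pi$ and $\eta$ are $q|N$ and $p$. Its restriction to a smaller model $N_1$ is $f(q)*(p|N_1)$. The next two lemmas do not assume that $H$ is stationary.

\begin{lemma}\label{product}
If $q$ is a global generic type on $C$ and $p\in\WG_H(N)$, then $f(q)*p$ is almost periodic in $S_G(N)$.
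\end{lemma}
\begin{proof}
We apply Lemma \ref{return}, viewing $p$ as a point of $S_G(N)$. Let $h\models p$, let $\phi(x,d)\in f(q)*p$, and put
\[
R=\{g\in G(N):\ \models\phi(gh,d)\}.
\]
Let $K=H_\psi(N)$, where $\psi(x;z,y)$ is $\phi(zx,y)$. Since $p\supseteq\Sigma_N$ and $K$ is normal in $G(N)$, we have $KR=RK=R$. As $K$ has finite index in $H(N)$, it follows that $H(N)R=ER$ for some finite $E\sq H(N)$.

The set $Y=\{c\in C:\ \models\phi(f(c)h,d)\}$ belongs to $q$, so it is generic. By (\ref{cover}) there is a finite $F\sq C(N)$ with $C=FY$. Since $f$ maps $Y\cap C(N)$ into $R$, we get $C(N)=F\pi(R)$. Therefore
\[
G(N)=f(F)H(N)R=f(F)ER.\qedhere
\]
\end{proof}

\begin{lemma}\label{fibre}
If $\tp(b/N)\in\WG_G(N)$, then $\tp(\eta(b)/N,\pi(b))$ is weakly generic on $H$.
\end{lemma}
\begin{proof}
Let $r$ be a global weakly generic extension of $\tp(b/N)$. The conclusion depends only on $r|N$, and it follows from the same conclusion over a larger model. So we may assume that $M_*\sq N$ and that $b\models r|NI$, where $I=(a_i)_{i<\omega}$ is a Morley sequence over $N$. Put $c=\pi(b)$.

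Each $a_i$ lies in $H^0$, so $\tp(a_ib/N)=\tp(b/N)$ by Lemma \ref{sigma} applied to $r$. Also $\pi(a_ib)=c$. Hence all the elements
\[
h_i=\eta(a_ib)=f(c)^{-1}a_ib
\]
realize $\tp(\eta(b)/Nc)$.

The type $\tp(c/NI)$ is generic, so it is finitely satisfiable in $N$. Thus $\tp(I/Nc)$ is the heir of the definable type $\tp(I/N)$, which means that $I$ is a Morley sequence over $Nc$. All Morley sequences over $Nc$ are conjugate over $Nc$, so $I$ is a Morley sequence over some model $N'\supseteq Nc$.

Let $p\in S_H(N')$ be a cluster point of the sequence $\tp(h_i/N')$. It extends $\tp(\eta(b)/Nc)$. By Lemma \ref{key} with $t=f(c)^{-1}$, it contains $\Sigma_{N'}$. So it is weakly generic by Proposition \ref{dfg-AP}.
\end{proof}

\begin{prop}\label{bijection}
Suppose that $H$ is stationary. Then for every $N$ the map $r\mapsto(\pi(r),\eta(r))$ is a bijection
\[
\WG_G(N)\longrightarrow\WG_C(N)\times\WG_H(N),
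\]
and every type in $\WG_G(N)$ is almost periodic.
\end{prop}
\begin{proof}
Let $f(c)h$ realize $r\in\WG_G(N)$, with $c\in C$ and $h\in H$. By Lemma \ref{fibre}, $\tp(h/Nc)$ extends to a global weakly generic type on $H$. This type is $N$-definable by Corollary \ref{stationary}, so it is the unique global heir of $\eta(r)$. Hence $\pi(r)$ and $\eta(r)$ determine $\tp(c,h/N)$, and with it $r$. So the map is well defined and injective.

Any pair in the target has the form $(q|N,p)$ with $q$ a global generic type. By Lemma \ref{product} it is the image of the almost periodic, hence weakly generic, type $f(q)*p$. This gives surjectivity. By injectivity, these types exhaust $\WG_G(N)$.
\end{proof}

Propositions \ref{dfg-AP} and \ref{bijection} together give the following.

\begin{theorem}\label{all-models}
If $G=H$ or $H$ is stationary, then over every model $N$ all weakly generic types in $S_G(N)$ are almost periodic.
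\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (2) is Theorem \ref{all-models} for the model $\M\prec\bar\M$.

For part (1), suppose first that $G$ is stationary over $N$. Let $N'\succ N$, let $p_1,p_2\in\WG_H(N')$ agree over $N$, and let $q$ be a global generic type on $C$. The types $f(q)*p_1$ and $f(q)*p_2$ are weakly generic by Lemma \ref{product}, and they agree over $N$. So they are equal, and applying $\eta$ gives $p_1=p_2$. Thus $H$ is stationary over $N$, and it is stationary by Corollary \ref{stationary}.

Now suppose that $H$ is stationary. The bijections of Proposition \ref{bijection} commute with restriction from $N'$ to $N$, and restriction is injective on the nonempty set $\WG_H(N')$. So it is injective on $\WG_G(N')$ iff it is injective on $\WG_C(N')$. Hence $G$ is stationary over $N$ iff $C$ is.

This proves the second sentence of (1). The first follows from it by Remark \ref{rmk-stat} and Corollary \ref{stationary}.
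\end{proof}

\section{Local case}

By Shelah's theorem \cite{Shelah}, $T_0=\Th(M^\ext)$ has quantifier elimination and $\NIP$. Theorem \ref{all-models} holds in every $\NIP$ theory, so it remains to carry its hypotheses over to $T_0$. The preservation of definable types, $\dfg$ and $\fsg$ is due to Chernikov, Pillay and Simon \cite{CPS}. We include proofs, since we do not assume that $p_0$ is definable over $M$.

Let $\M_0$ be a monster model of $T_0$. We take $\M$ to be its reduct to $L$, and $\bar\M\succ\M$ to be a larger monster model of $T$. Every set definable in $\M_0$ is externally definable in $\M$, that is, of the form $\phi(\M,d)$ with $\phi\in L$ and $d\in\bar\M$. By quantifier elimination it suffices to check this for a predicate $P$ naming the trace on $M$ of an instance of $\phi(x,y)$. For each $n$ the sentence
\[
\forall x_1\dots x_n\ \exists y\ \bigwedge_{j\leq n}\big(P(x_j)\leftrightarrow\phi(x_j,y)\big)
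\]
holds in $M^\ext$, hence in $\M_0$, and compactness provides $d$.

\begin{lemma}\label{unique}
A type $p\in S(\M)$ definable over a small model has a unique extension $p^*\in S(\M_0)$, and $p^*$ is definable over the same parameters.
\end{lemma}
\begin{proof}
If $p$ has two extensions, then there is $\phi(x,d)$, with $d\in\bar\M$, such that every set in $p$ meets both $\phi(\M,d)$ and its complement. By $\NIP$ there are $n$ and $s\sq\{1,\dots,n\}$ such that $p^{(n)}$ contains the formula $\theta(x_1,\dots,x_n)$ saying that no $y$ satisfies $\phi(x_j,y)$ exactly for $j\in s$. Choose $a_1,\dots,a_n\in\M$ in turn so that
\[
\theta(a_1,\dots,a_j,x_{j+1},\dots,x_n)\in p^{(n-j)}\qquad\text{and}\qquad\models\phi(a_j,d)\iff j\in s.
\]
This is possible because at each step the first requirement on $a_j$ defines a set belonging to $p$. At the end $\theta(a_1,\dots,a_n)$ holds, while $d$ witnesses its negation. This contradiction proves uniqueness.

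By uniqueness, a formula $\chi(x,e)$ lies in $p^*$ iff it is implied by some $\psi(x,e')\in p$. For a fixed $L$-formula $\psi$, the existence of such an $e'$ is a condition on $e$ definable over the parameters defining $p$. The same holds for $\neg\chi$, so by compactness finitely many $\psi$ suffice.
\end{proof}

\begin{lemma}\label{transfer}
In $T_0$ the group $H$ has $\dfg$ and $C$ has $\fsg$. If $H$ is stationary in $T$, then it is stationary in $T_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{unique}, each translate $hp_0^*=(hp_0)^*$ is definable over $M_*$. So $H$ has $\dfg$ in $T_0$.

Let $q\in S_C(\bar\M)$ be generic. All translates of sets in $q$ meet $C(M)$. So the traces on $\M$ of the sets in $q$ form an ultrafilter of externally definable subsets of $C$. It induces a type in $S_C(\M_0)$ whose translates are all finitely satisfiable in $M$. So $C$ has $\fsg$ in $T_0$.

Let $H$ be stationary in $T$, and let $p\in S_H(\M_0)$ be weakly generic. Its reduct to $L$ is weakly generic by Fact \ref{wg}(1), and hence definable by Corollary \ref{stationary}. By Lemma \ref{unique} the reduct determines $p$. So there are boundedly many such $p$, and Remark \ref{rmk-stat} and Corollary \ref{stationary} show that $H$ is stationary in $T_0$.
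\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $S_G(M)$ this is Theorem \ref{all-models}. By Lemma \ref{transfer} the same theorem applies to the model $M^\ext$ of $T_0$.
\end{proof}

\section{An example}\label{sec-example}

We close by showing that the condition on $C$ in Theorem \ref{main}(1) is not automatic.

\begin{prop}
Let $T=\RCF$, let $N$ be the field of real algebraic numbers, and let $C$ be $[0,1)$ with addition modulo $1$. Then $C$ has $\fsg$ and is not stationary over $N$.
\end{prop}
\begin{proof}
The group $C$ is definably compact, so it has $\fsg$ \cite{HPP}. Assume $\mathbb R\prec\M$, and fix a transcendental real $\tau\in(0,1)$. For all large $n$ the intervals $(\tau,\tau+1/n)$ and $(\tau-1/n,\tau)$ are generic subsets of $C$. The non-generic sets form an ideal. So there is a global generic type containing all the intervals of the first kind, and another containing all those of the second kind. These two types disagree on $x>\tau$. Both determine the same cut in $N$ as $\tau$, so both extend $\tp(\tau/N)$.
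\end{proof}

Taking $H$ trivial and $G=C$, we obtain a sequence (\ref{seq}) over $N$ in which $H$ is stationary while $G$ is not stationary over $N$. In accordance with Theorem \ref{main}, $G$ still has boundedly many global weakly generic types, and all of them are almost periodic.

\end{document}
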